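\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\numberwithin{equation}{section}
\title[A pairwise proof for successive-minimum windows]{A pairwise proof of the dimension formula for windows of successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Mirzadeh's formula for the Hausdorff and
packing dimensions of the set of matrices whose lattice orbit has one
prescribed successive minimum tending to zero and a later, nonadjacent
one tending to infinity. The formula includes the conjecture of Das,
Fishman, Simmons and Urba\'nski on $k$-singular matrices.

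Like the original proof, ours starts from the variational principle
and the lower bound of those four authors. We write the contraction
rate of a template as a sum over pairs of coordinates and compare it,
term by term, with the derivative of a sum of pairwise distances. One
quadratic identity then gives the sharp upper bound. No merging of
blocks or interpolation of secants is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $m$ and $n$ be positive integers with $d=m+n\geq3$. A real
$m\times n$ matrix $A$ determines the lattices
\[
 \Lambda_A(t)=
 \begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix}
 \begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d,\qquad t\geq0.
\]
Denote by $h_{A,i}(t)$ the logarithm of the $i$th successive minimum
of $\Lambda_A(t)$, and let $h_A=(h_{A,1},\ldots,h_{A,d})$. To a
\emph{window} of indices $1\leq a\leq b\leq d-1$ we attach the set
\[
 \mathcal S_{a,b}=\{A:\ h_{A,a}(t)\to-\infty
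 \text{ and }h_{A,b+1}(t)\to+\infty\text{ as }t\to\infty\}.
\]
A matrix is \emph{trivially singular} if one of the gaps
$h_{A,i+1}-h_{A,i}$ tends to infinity. The members of
$\mathcal S_{a,b}$ that are not trivially singular form the set
$\mathcal S_{a,b}^*$.

The largest window gives the singular matrices, by Dani's
correspondence \cite{Dani}. Their dimensions were found by Das,
Fishman, Simmons and Urba\'nski \cite{DFSU}, after work of Cheung
\cite{Cheung}, Cheung and Chevallier \cite{CC}, and Kadyrov,
Kleinbock, Lindenstrauss and Margulis \cite{KKLM}. The window
$[k-1,k]$ gives the \emph{$k$-singular} matrices, which originate in a
conjecture of Schmidt settled by Moshchevitin \cite{Moshchevitin}.
A lower bound for their dimension, in terms of the function
\begin{equation}\label{eq:F}
 F(j)=mn-\frac{mn\,j(d-j)}{d^2}
 -\left\{\frac{jm}{d}\right\}\left\{\frac{jn}{d}\right\},
\end{equation}
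was proved in \cite[Theorem~3.14]{DFSU} and conjectured to be sharp in
\cite[Conjecture~5.1]{DFSU}. Here braces denote fractional parts.
Mirzadeh recently proved the conjecture in the following more general
form.

\begin{theorem}[{\cite[Theorem~1.1]{Mirzadeh}}]\label{thm:main}
If $1\leq a<b\leq d-1$, then the Hausdorff and packing dimensions of
$\mathcal S_{a,b}$ and of $\mathcal S_{a,b}^*$ are all equal to
\[
 \max_{j\in[a,b]\cap\Z}F(j)=\max\{F(a),F(b)\}.
\]
\end{theorem}

It is reported in \cite{Mirzadeh} that Das and Simmons obtained the
formula independently; we have not seen their argument. The purpose of
this note is to give a simpler proof of Theorem~\ref{thm:main}. We
quote the same two results as the original proof, namely the
variational principle and the lower bound of \cite{DFSU}. Both are
stated in Section~\ref{sec:templates}. No result of \cite{Mirzadeh} is
used.

\medskip
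\noindent\textbf{Outline of the proof.}
The problem is to bound the time average of the contraction rate
$\delta$ of a template $f=(f_1,\ldots,f_d)$. This rate is defined
through the blocks of equal coordinates of $f$. We observe that, once
the slopes $f_i'$ are rescaled to numbers $x_i\in[0,1]$, the blocks
disappear from the formula:
\[
 mn-\delta=\sum_{f_i<f_\ell}(1-x_i)x_\ell .
\]
We therefore take a potential that is also a sum over pairs,
\[
 \Psi=\frac{mn}{d}\sum_{i<\ell}|\varphi(f_\ell)-\varphi(f_i)|\geq0,
\]
where $\varphi$ is linear on each side of zero. In
$mn-\delta-\Psi'$, every pair lying on one side of zero contributes a
nonnegative amount. The other pairs add up to an explicit quadratic
polynomial in two integers. The identity of
Section~\ref{sec:identity} expresses this polynomial as the
conjectured codimension plus a nonnegative combination of products of
consecutive integers. Section~\ref{sec:potential} carries out the
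comparison of pairs, and Section~\ref{sec:permanent} integrates it to
prove the theorem. Section~\ref{sec:average}, which is not needed for
Theorem~\ref{thm:main}, recovers the upper bound of \cite{Mirzadeh}
for divergence on average.

\medskip
\noindent\textbf{Relation to earlier arguments.}
Correcting $\delta$ by the derivative of a potential goes back to the
treatment of singular matrices in \cite{DFSU}. From \cite{Mirzadeh} we
take three ideas: to split the coordinates at zero, to enlarge the
window to a symmetric one, and to extract the fractional parts in
\eqref{eq:F} from the inequality $s(s-1)\geq0$ for $s\in\Z$. A linear
sum of pairwise differences was used, also term by term, by Mor
\cite[Section~2]{Mor} to bound the entropy in the Borel part of the
cusp.

When expanded coordinate by coordinate, $-\Psi$ has the same general
shape as the potential in \cite{Mirzadeh}, with other coefficients.
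The gain comes from keeping it as a sum over pairs. Its sign is then
evident, and there is no need to reduce to two blocks by repeated
merging; this removes \cite[Lemmas~4.1 and~4.2]{Mirzadeh}. Our
identity replaces the secant estimates, their interpolation and the
construction of the affine correction in \cite[Section~3]{Mirzadeh}.
The equality of the two maxima in Theorem~\ref{thm:main} needs no
separate proof.

\section{Templates and pairs of coordinates}\label{sec:templates}

Throughout, $\mu=m/d$ and $\nu=n/d$, so that $\mu+\nu=1$. A
\emph{template}, in the sense of \cite{DFSU}, is a continuous, locally
piecewise-linear map $f:[0,\infty)\to\R^d$ with the following
properties.
\begin{enumerate}
 \item[(T1)] The coordinates are ordered: $f_1\leq\cdots\leq f_d$.
 \item[(T2)] All slopes of all coordinates lie in $[-1/n,1/m]$.
 \item[(T3)] Let $1\leq j\leq d$, with the convention
 $f_{d+1}=+\infty$. On any interval where $f_j<f_{j+1}$, the sum
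 $H_j=f_1+\cdots+f_j$ is convex, and each of its slopes equals
 $p/m-q/n$ for some integers $0\leq p\leq m$ and $0\leq q\leq n$ with
 $p+q=j$.
\end{enumerate}
Call $t>0$ \emph{regular} if, near $t$, the map $f$ is affine and each
of the functions $f_i$ and $f_\ell-f_i$ has constant sign (negative,
zero or positive). A bounded interval contains only finitely many
other times. At a regular time put
\begin{equation}\label{eq:xy}
 x_i=\mu+\frac{mn}{d}f_i',\qquad y_i=1-x_i=\nu-\frac{mn}{d}f_i'.
\end{equation}
Condition (T2) says that $x_i,y_i\geq0$. If $f_j<f_{j+1}$ and $p,q$
are the integers in (T3), then
\begin{equation}\label{eq:counts}
 \sum_{i\leq j}x_i=\mu(p+q)+\nu p-\mu q=p,\qquad
 \sum_{i\leq j}y_i=q.
\end{equation}
For $j=d$ these two sums are $m$ and $n$.

\smallskip
\noindent\textit{The contraction rate.}
A \emph{block} is a maximal set of indices whose coordinates agree at
the given regular time. By \eqref{eq:counts}, the sums
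$p_B=\sum_{i\in B}x_i$ and $q_B=\sum_{i\in B}y_i$ over a block $B$ are
nonnegative integers. Mark the first $p_B$ indices of each block with
a plus and the other $q_B$ with a minus. By
\cite[Definition~4.5]{DFSU}, the \emph{contraction rate} $\delta(f,t)$
is the number of pairs consisting of a plus and a later minus.

There are $mn$ pairs of a plus and a minus. Those not counted by
$\delta$ have their minus in some block $B$ and their plus in a later
block $B'$. For given $B$ and $B'$ their number is
$q_Bp_{B'}=\sum_{i\in B}\sum_{\ell\in B'}y_ix_\ell$. Hence
\begin{equation}\label{eq:pairs}
 mn-\delta(f,t)=\sum_{(i,\ell):\,f_i(t)<f_\ell(t)}y_ix_\ell .
\end{equation}

\smallskip
\noindent\textit{The two quoted results.}
Let $\mathcal F$ be a family of continuous maps $[0,\infty)\to\R^d$
that is Borel for the compact-open topology and closed under bounded
perturbations. The packing half of the variational principle
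\cite[Theorem~4.6]{DFSU} states that
\begin{equation}\label{eq:VP}
 \dimP\{A:h_A\in\mathcal F\}
 =\sup_{\text{templates }f\in\mathcal F}\overline\delta(f),
 \qquad
 \overline\delta(f)=\limsup_{T\to\infty}\frac1T\int_0^T\delta(f,t)\,dt.
\end{equation}
The divergence of a coordinate or of a gap survives bounded
perturbations, and it is a Borel condition because it can be tested at
rational times. So \eqref{eq:VP} applies to families defined by such
conditions.

The second result is the lower bound
\cite[Theorem~3.14 and Section~3.2.1]{DFSU}:
\begin{equation}\label{eq:lower}
 \dimH\mathcal S_{k-1,k}^*\geq\max\{F(k-1),F(k)\}
 \qquad(2\leq k\leq d-1).
\end{equation}

\section{A quadratic identity}\label{sec:identity}

Fix an integer $r$ with $1\leq r<d/2$, and set
\begin{equation}\label{eq:weights}
 P=\lfloor\mu r\rfloor,\qquad Q=r-1-P,\qquad
 \alpha=\frac{m-2P-1}{d-2r},\qquad
 \beta=\frac{n-2Q-1}{d-2r}.
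\end{equation}
Then $\alpha+\beta=1$. Also $\alpha,\beta\geq0$, because the integers
$P$ and $Q$ satisfy $P\leq\mu r<m/2$ and $Q<\nu r<n/2$. For real $p$
and $q$, write $j=p+q$ and define
\begin{align}
 E(p,q)&=\beta\bigl[\mu j(d-j)-p(m-p)\bigr]
        +\alpha\bigl[\nu j(d-j)-q(n-q)\bigr],\label{eq:E}\\
 N(p,q)&=\nu(p-P)(p-P-1)+\mu(q-Q)(q-Q-1).\notag
\end{align}
The polynomial $E$ will be the total contribution of the pairs that
straddle zero. The weights $\alpha,\beta$ are chosen to make
$E(P,Q+1)=E(P+1,Q)$.

\begin{lemma}[Quadratic identity]\label{lem:identity}
For all real $p$ and $q$,
\begin{equation}\label{eq:identity}
 E(p,q)=mn-F(r)+\frac{d-r-j}{d-2r}\,N(p,q)
        +\frac{j-r}{d-2r}\,N(m-p,n-q).
\end{equation}
In particular, $E(p,q)\geq mn-F(r)$ if $p,q\in\Z$ and
$r\leq p+q\leq d-r$.
\end{lemma}

\begin{proof}
Let $M(p,q)$ be the sum of the last two terms of \eqref{eq:identity}.
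We have
\[
 (m-p-P)(m-p-P-1)-(p-P)(p-P-1)=(m-2P-1)(m-2p),
\]
and similarly for $q$. Therefore
\[
 M(p,q)=N(p,q)+(j-r)\bigl[\nu\alpha(m-2p)+\mu\beta(n-2q)\bigr].
\]
Since $\alpha+\beta=\mu+\nu=1$, the quadratic polynomials $E$ and $M$
have the same terms of degree two, namely
\[
 \nu(\beta-\alpha)p^2-2(\nu\alpha+\mu\beta)pq+\mu(\alpha-\beta)q^2.
\]
So $E-M$ is affine. By their definitions, $E$ and $M$ are invariant
under the point reflection $(p,q)\mapsto(m-p,n-q)$, which sends $j$ to
$d-j$. An affine function with this invariance is constant.

To find the constant, take $(p,q)=(\mu r,\nu r)$ and put
$\eta=\{\mu r\}$. Then $j=r$, $p-P=\eta$ and $q-Q=1-\eta$. Both
brackets in \eqref{eq:E} equal $\mu\nu r(d-r)$, and
$M=N=-\eta(1-\eta)=-\{\mu r\}\{\nu r\}$. Thus $E-M=mn-F(r)$, which is
\eqref{eq:identity}. The last assertion holds because $N\geq0$ on
$\Z^2$.
\end{proof}

\section{The potential and the pairwise argument}\label{sec:potential}

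In this section we use only that $\alpha,\beta\geq0$ and
$\alpha+\beta=1$. Let $\varphi(u)=\alpha u$ for $u<0$ and
$\varphi(u)=\beta u$ for $u\geq0$. The potential of a template $f$ is
\begin{equation}\label{eq:potential}
 \Psi(t)=\frac{mn}{d}\sum_{i<\ell}
 \bigl(\varphi(f_\ell(t))-\varphi(f_i(t))\bigr).
\end{equation}
It is continuous and locally piecewise linear. Every summand is
nonnegative, since $\varphi$ is nondecreasing.

\begin{lemma}[Pairwise estimate]\label{lem:pairwise}
At a regular time $t$, suppose that exactly $j$ coordinates of $f$ are
negative, and put $p=\sum_{i\leq j}x_i$ and $q=\sum_{i\leq j}y_i$.
Then $p$ and $q$ are integers with sum $j$, and
\[
 \delta(f,t)+\Psi'(t)\leq mn-E(p,q).
\]
\end{lemma}

\begin{proof}
Either $j=0$ or $f_j<f_{j+1}$, so $p$ and $q$ are integers by
\eqref{eq:counts}. A pair with $f_i(t)=f_\ell(t)$ contributes nothing
to $\Psi$ near $t$. Hence \eqref{eq:pairs} gives
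\[
 mn-\delta-\Psi'=\sum_{f_i<f_\ell}c_{i\ell},\qquad
 c_{i\ell}=y_ix_\ell
 -\frac{mn}{d}\bigl(\varphi(f_\ell)-\varphi(f_i)\bigr)'.
\]
We compute each term from \eqref{eq:xy}. If $f_i$ and $f_\ell$ are
both negative or both nonnegative, then, with $\theta=\alpha$ or
$\theta=\beta$ respectively,
\[
 c_{i\ell}=y_ix_\ell-\theta(x_\ell-x_i)
 =(1-\theta)y_ix_\ell+\theta x_iy_\ell\geq0.
\]
The remaining pairs are the $j(d-j)$ pairs with $i\leq j<\ell$. For
these,
\[
 c_{i\ell}=y_ix_\ell-\beta(x_\ell-\mu)+\alpha(\nu-y_i)
 =\beta(\mu-x_ix_\ell)+\alpha(\nu-y_iy_\ell).
\]
Since $\sum_{\ell>j}x_\ell=m-p$ and $\sum_{\ell>j}y_\ell=n-q$, these
terms add up to $E(p,q)$.
\end{proof}

\section{The dimension formula for permanent divergence}
\label{sec:permanent}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Upper bound.}
Take $r=\min\{a,d-b\}$, so that $[a,b]\subseteq[r,d-r]$ and
$2r\leq a+d-b<d$. Choose $\alpha,\beta$ by \eqref{eq:weights}. As
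$\{jn/d\}=\{-jm/d\}$, we have $F(d-j)=F(j)$. Thus $F(r)$ is one of
$F(a)$ and $F(b)$.

Let $f$ be a template with $f_a\to-\infty$ and $f_{b+1}\to+\infty$.
From some time $t_0$ on, the number of its negative coordinates lies
in $[a,b]$. By Lemmas~\ref{lem:identity} and~\ref{lem:pairwise}, we
have $\delta+\Psi'\leq F(r)$ at all regular times after $t_0$. Hence
\begin{equation}\label{eq:integrated}
 \int_{t_0}^T\delta(f,t)\,dt\leq(T-t_0)F(r)+\Psi(t_0)-\Psi(T)
 \qquad(T\geq t_0).
\end{equation}
Since $\Psi(T)\geq0$, it follows that $\overline\delta(f)\leq F(r)$.
Now \eqref{eq:VP} gives $\dimP\mathcal S_{a,b}\leq F(r)$.

\smallskip
\noindent\textit{Lower bound.}
The minima are ordered, so $\mathcal S_{a,b}^*$ contains
$\mathcal S_{k-1,k}^*$ whenever $a<k\leq b$. Because $a<b$, every
integer in $[a,b]$ equals $k-1$ or $k$ for such a $k$. Combining
\eqref{eq:lower} with the upper bound, we get
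\[
 \max_{j\in[a,b]\cap\Z}F(j)\leq\dimH\mathcal S_{a,b}^*
 \leq\dimP\mathcal S_{a,b}\leq F(r)\leq\max\{F(a),F(b)\}.
\]
The last quantity is at most the first, so equality holds throughout.
The two other dimensions, $\dimH\mathcal S_{a,b}$ and
$\dimP\mathcal S_{a,b}^*$, lie between the second and third
quantities.
\end{proof}

\smallskip
\noindent\textit{A remark on trivially singular matrices.}
Keeping the term $\Psi(T)$ in \eqref{eq:integrated} gives a little
more:
\[
 \dimP(\mathcal S_{a,b}\setminus\mathcal S_{a,b}^*)\leq F(r)-d^{-2}.
\]
In particular, it would be enough to quote \eqref{eq:lower} without
the star. To see the bound, suppose that the template above also has
$f_{i+1}-f_i\to\infty$ for some $i<d$. The sum $H_d$ is constant by
(T3), so (T1) forces $H_i\to-\infty$. Being eventually convex, $H_i$
eventually has only negative slopes, and by (T3) these are at most
$-1/(mn)$. Now $f_1\leq H_i/i$ and $f_d\geq(H_d-H_i)/(d-i)$, so
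$-f_1(T)$ and $f_d(T)$ are at least $T/(mnd)$ for large $T$. The pair
$(1,d)$ alone then gives $\Psi(T)\geq T/d^2$, and the bound follows
from \eqref{eq:integrated} and \eqref{eq:VP}.

\section{The upper bound for divergence on average}\label{sec:average}

Block merging has one further use in \cite{Mirzadeh}, and the pairwise
estimate replaces it there too. For $1\leq a\leq b\leq d-1$ and
$0\leq\rho\leq1$, let $\mathcal U_{a,b}(\rho)$ consist of the matrices
$A$ such that, for every $R>0$, the set of times with
$h_{A,a}\leq-R$ and $h_{A,b+1}\geq R$ has lower density at least
$\rho$. The upper bound in \cite[Theorem~1.3]{Mirzadeh} is
\begin{equation}\label{eq:average}
 \dimP\mathcal U_{a,b}(\rho)\leq(1-\rho)mn+\rho\max\{F(a),F(b)\}.
\end{equation}

\begin{proof}[Proof of \eqref{eq:average}]
Again let $r=\min\{a,d-b\}$. If $r<d/2$, use the weights
\eqref{eq:weights}. Otherwise $a=b=r=d/2$, and we take
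$\alpha=\beta=1/2$ in \eqref{eq:E} and \eqref{eq:potential}. For
integers with $p+q=d/2$ this gives
\[
 E(p,q)=\frac{mn}{4}+\Bigl(p-\frac m2\Bigr)^2
 \geq\frac{mn}{4}+\Bigl\{\frac m2\Bigr\}\Bigl\{\frac n2\Bigr\}
 =mn-F(r).
\]
In both cases Lemma~\ref{lem:pairwise} yields $\delta+\Psi'\leq F(r)$
at the regular times with $f_a<0<f_{b+1}$. It also yields
$\delta+\Psi'\leq mn$ at every regular time. Indeed, for
$0\leq p\leq m$ and $0\leq q\leq n$ the first bracket in \eqref{eq:E}
equals
\[
 \frac{(d-j)\,q(m-p)+j\,p(n-q)}{d}\geq0,
\]
and the second is nonnegative by symmetry. Integrating and using
$\Psi\geq0$, we obtain $\overline\delta(f)\leq(1-\rho)mn+\rho F(r)$
whenever the times with $f_a<0<f_{b+1}$ have lower density at least
$\rho$.

The condition defining $\mathcal U_{a,b}(\rho)$ survives bounded
perturbations because $R$ is arbitrary. It is Borel because $R$ and
the averaging times may be restricted to integers. So \eqref{eq:VP}
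applies and gives \eqref{eq:average}.
\end{proof}

The lower bound matching \eqref{eq:average} and the formula for
$\mathcal S_{j,j}$ are proved in \cite{Mirzadeh} by direct arguments
that involve no potential. We do not reprove them.

\end{document}
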